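\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\Irr{\operatorname{Irr}}
\def\dom{\operatorname{dom}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Prob{\mathbb{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\def\ssubset{\subset\hspace*{-1.7mm}\subset}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states at all temperatures]{Equilibrium states on $C^*$-algebras of \\ right LCM monoids at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

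\begin{abstract}
We classify the KMS$_\beta$-states on the $C^*$-algebra of a right LCM monoid for every $\beta>0$ and every scale whose values do not accumulate at $1$. They correspond to the traces on the enveloping group of the kernel of the scale that satisfy an explicit system of inequalities. For generalised scales this describes equilibrium throughout the critical interval, whether or not it is unique. We solve the inequalities for finite-state monoids, and show that the number of extremal states can be any nondecreasing integer-valued function on the critical interval.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism $N$ from a right LCM monoid $S$ to $[1,\infty)$, known as a scale, defines a time evolution on the semigroup $C^*$-algebra $C^*(S)$. Since the work of Laca and Raeburn on the affine monoid of the natural numbers \cite{LR}, the equilibrium states of such systems have been computed in many cases. At low temperature the answer is always the same: the partition function converges, and the KMS-states are Gibbs states induced from traces on $C^*(\ker N)$. The present paper deals with the temperatures at which the partition function diverges.

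Let us first recall what is known. Building on \cite{ABLS}, Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS} treated monoids with a generalised scale. Their main theorem classifies the KMS$_\beta$-states for $\beta$ outside a critical interval $[1,\beta_c]$, and gives sufficient conditions for uniqueness inside it. They also identified the KMS$_1$-states with the common fixed points of certain maps on traces, and asked when this persists for $\beta\in(1,\beta_c]$. Neshveyev and Stammeier \cite{NS} then applied the groupoid description of KMS-states from \cite{Nes} to arbitrary scales. They characterised existence and uniqueness, showed that the conditions of \cite{BLRS} are necessary, and classified the states when the partition function is finite; see also \cite{LNY}. They further observed that a KMS-state is determined by its restriction to $C^*(\ker N)$ if $1$ is isolated in $N(S)$. Their introduction closes with the problem of describing the KMS-states when the partition function diverges and uniqueness fails. Laca and Schulz \cite{LS} have since settled this for the monoid $\N^\times\ltimes\Z$.

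Our main result, Theorem~\ref{thm:main}, gives such a description for every right LCM monoid and every scale for which $1$ is isolated in $N(S)$. It determines exactly which traces on $C^*(\ker N)$ extend to KMS$_\beta$-states, and gives a closed formula for the extension. The hypothesis on $N$ holds for all integer-valued scales and for all scales on finitely generated monoids. It cannot be dropped, as we show by an example with trivial kernel and two distinct KMS$_\beta$-states.

The idea of characterising equilibrium by inequalities for traces is due to Laca and Neshveyev for Pimsner algebras \cite{LN}. Afsar, Larsen and Neshveyev \cite{ALN} extended it to the gauge-invariant KMS-states of product systems over quasi-lattice ordered groups, and their theorem is the model for ours; see \cite{GLL} for product systems over right LCM monoids. In those settings the coefficient algebra preserves every degree, and the inequalities are alternating sums over least upper bounds. For a general scale the kernel permutes the relevant quasi-lattice, possibly with infinite orbits, and no such grading is given. We therefore replace least upper bounds by \emph{least fixed upper bounds}, taken separately for each element of the inverse hull of $S$. Positivity of the resulting functional is proved by a descent on finite matrices. This uses no disintegration, so $S$ need not be countable.

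For a generalised scale the inequalities are governed by commuting transfer operators, and the simplices of KMS-states increase with $\beta$. These two statements parallel results for product systems over right-angled Artin monoids in \cite[Section~9]{ALN}. We go on to show that the fixed points considered in \cite{BLRS} never yield more than the KMS$_1$-states. For finite-state monoids we find the right substitute at $\beta>1$, namely the traces that are invariant up to a summable error. Finally, we show that monotonicity is the only constraint on the number of extremal states in the critical interval. In particular, uniqueness can break down at any prescribed point of that interval.

Section~\ref{sec:prelim} contains background, and the main results are stated in Section~\ref{sec:main}. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:constraints} and~\ref{sec:param}, and generalised scales are treated in Section~\ref{sec:critical}. Sections~\ref{sec:phases}--\ref{sec:nogap} are devoted to examples: prescribed phase transitions, a family of monoids on which the kernel may have infinite orbits, and the counterexample mentioned above.

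\section{Preliminaries}\label{sec:prelim}

\subsection{Right LCM monoids and scales}
Throughout, $S$ is a right LCM monoid. Thus $S$ is left cancellative, and $sS\cap tS$ is empty or of the form $rS$ for all $s,t\in S$. We write $F\ssubset X$ for a finite subset. A \emph{scale} is a nontrivial homomorphism $s\mapsto N_s$ from $S$ to $([1,\infty),\cdot)$, and $K:=N^{-1}(1)$ is its \emph{kernel}. We say that $N$ \emph{has a gap} if
\[\kappa:=\inf\{N_s\mid s\in S\setminus K\}>1.\]
As we recall in Subsection~\ref{subsec:KMS}, KMS-states can only exist if
\begin{equation}\label{eq:adm}
sK\cap aS\neq\emptyset\quad\text{for all } s\in S,\ a\in K.
\end{equation}
Assume \eqref{eq:adm}. Then $K$ is a right LCM monoid in which any two principal right ideals meet, and $s\sim t:\Leftrightarrow sK\cap tK\neq\emptyset$ is an equivalence relation on $S$. Put $X:=S/_\sim$. The following facts are in \cite[Section~3]{NS}, or follow at once from left cancellation. Their proofs do not use the countability assumed there.
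\begin{enumerate}[(X1)]
\item The relation $[s]\leq[t]:\Leftrightarrow tK\cap sS\neq\emptyset$ is a partial order on $X$ with least element $o:=[1]=K$. If $sS\cap tS=rS$, then $[r]$ is the least upper bound $[s]\vee[t]$. If $sS\cap tS=\emptyset$, then $[s]$ and $[t]$ have no common upper bound.
\item For $s\in S$, the map $[t]\mapsto s\cdot[t]:=[st]$ is an order isomorphism of $X$ onto $\{x\in X\mid x\geq[s]\}$.
\item $N$ descends to $X$, and $x<y$ implies $N_y>N_x$ and $N_y\geq\kappa N_x$.
\end{enumerate}

A \emph{generalised scale} \cite[Definition~2.1]{BLRS} is an integer-valued scale such that, for each $n\in N(S)$, the set $N^{-1}(n)$ consists of $n$ core equivalence classes, and every transversal for them is an accurate foundation set. We only need the following consequences, for which see \cite[Proposition~3.6]{ABLS}, \cite[Proposition~2.1]{Sta} and \cite[Lemma~2.2]{BLRS}. The kernel $K$ is the core $S_c$, condition \eqref{eq:adm} holds, and $N(S)$ is the free abelian monoid on the set $\CP:=\Irr(N(S))$ of its irreducible elements. Moreover:
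\begin{enumerate}[(X4)]
\item For $n\in N(S)$, the set $X_n:=\{x\in X\mid N_x=n\}$ has $n$ elements. If $x\vee y$ exists, then $N_{x\vee y}$ is the least common multiple of $N_x$ and $N_y$ in $N(S)$. For $m,n\in N(S)$, each element of $X_{mn}$ dominates exactly one element of $X_m$.
\end{enumerate}

\subsection{The kernel group and restrictions}
Let $\ell_s\colon S\to sS$ be left multiplication by $s$. The partial bijections $\ell_s^{\phantom{1}}\ell_t^{-1}$, together with the empty map $0$, form an inverse monoid $\CI$, the left inverse hull of $S$. A nonzero element $\gamma=\ell_s^{\phantom{1}}\ell_t^{-1}$ determines $(s,t)$ up to right multiplication by a unit, so $N_\gamma:=N_s/N_t$ is well defined.

Assume \eqref{eq:adm}. By (X1) and (X2), the rule $\gamma(t\cdot y):=s\cdot y$ defines an action of $\CI$ on $X$ by partial order isomorphisms. We have $\dom\gamma=\{x\mid x\geq[t]\}$ and $N_{\gamma x}=N_\gamma N_x$. The stabiliser of $o$ is
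\[\CI_K:=\{\ell_a^{\phantom{1}}\ell_b^{-1}\mid a,b\in K\}.\]
Let $G$ be the universal group of the monoid $K$, and $a\mapsto\bar a$ the canonical map, which need not be injective. Then $\gamma=\ell_a^{\phantom{1}}\ell_b^{-1}\mapsto\bar\gamma:=\bar a\bar b^{-1}$ is a homomorphism of $\CI_K$ onto $G$. By universality, every homomorphism from $\CI_K$ to a group factors through it.

Choose representatives $r_x\in x$ for $x\in X$, with $r_o=1$. For $\gamma\in\CI$ and $x\in\dom\gamma$, the element $\ell_{r_{\gamma x}}^{-1}\gamma\ell_{r_x}^{\phantom{1}}$ fixes $o$. We call its image in $G$ the \emph{restriction} of $\gamma$ to $x$, and denote it by $\gamma|_x$. For $x\in\dom\gamma\delta$ we have
\begin{equation}\label{eq:cocycle}
(\gamma\delta)|_x=\gamma|_{\delta x}\,\delta|_x.
\end{equation}
Indeed, the elements of $\CI_K$ that define the two sides differ by an idempotent factor, which is trivial in $G$. In particular, idempotents have trivial restrictions, and $\gamma^{-1}|_{\gamma x}=(\gamma|_x)^{-1}$. If $\gamma x=x$, then the conjugacy class of $\gamma|_x$ does not depend on the representatives. Only these conjugacy classes enter our results.

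By \eqref{eq:cocycle}, the action and the restrictions define a homomorphism from $\CI_K$ to the wreath product $G^X\rtimes\operatorname{Sym}(X)$. So for $\gamma\in\CI_K$ they depend only on $g=\bar\gamma$, and we may write $gx$ and $g|_x$. Note that $g|_o=g$. Applying \eqref{eq:cocycle} to $\ell_{r_x}^{-1}\gamma\ell_{r_x}^{\phantom{1}}$ gives a chain rule.

\begin{lemma}\label{lem:chain}
Let $\gamma\in\CI$ fix $x\in X$, and let $y\in X$. Then $\gamma$ fixes $r_x\cdot y$ if and only if $\gamma|_x$ fixes $y$. In this case $\gamma|_{r_x\cdot y}$ and $(\gamma|_x)|_y$ are conjugate in $G$. \qed
\end{lemma}

Let $T(G)$ be the set of \emph{traces} on $G$, that is, of positive definite class functions $\tau$ with $\tau(1)=1$. It is compact under pointwise convergence. We identify $T(G)$ with the set of normalised traces on $C^*(K)$. This is possible because the generating isometries become unitary in the GNS representation of a trace, while every unitary representation of $G$ defines a representation of $C^*(K)$.

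\subsection{\texorpdfstring{KMS-states on $C^*(S)$}{KMS-states on C*(S)}}\label{subsec:KMS}
The algebra $C^*(S)$ is universal for isometries $v_s$ with $v_sv_t=v_{st}$ such that $v_s^{\phantom{*}}v_s^*v_t^{\phantom{*}}v_t^*$ equals $v_r^{\phantom{*}}v_r^*$ if $sS\cap tS=rS$, and vanishes if $sS\cap tS=\emptyset$. Putting $v_\gamma:=v_s^{\phantom{*}}v_t^*$ for $\gamma=\ell_s^{\phantom{1}}\ell_t^{-1}$ and $v_0:=0$ gives a representation of $\CI$ with dense linear span. A scale defines a time evolution by $\sigma_u(v_s)=N_s^{iu}v_s$. For $\beta>0$, a state $\phi$ is a KMS$_\beta$-state if and only if
\begin{equation}\label{eq:KMS}
\phi(v_\gamma v_\delta)=N_\gamma^{-\beta}\phi(v_\delta v_\gamma)\quad\text{for all nonzero }\gamma,\delta\in\CI.
\end{equation}
The KMS$_\beta$-states form a compact Choquet simplex, and in the GNS triple $(\pi_\phi,H_\phi,\xi_\phi)$ of such a state the vector $\xi_\phi$ is separating \cite[Section~5.3]{BR}.

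Let $\phi$ be a KMS$_\beta$-state and $a\in K$. Then $\phi(v_a^{\phantom{*}}v_a^*)=1$, so $\pi_\phi(v_a)$ is unitary. Hence $\phi(v_s^{\phantom{*}}v_s^*v_a^{\phantom{*}}v_a^*)=N_s^{-\beta}$ for $s\in S$, which forces $sS\cap aS=rS$ with $N_r=N_s$. This proves \eqref{eq:adm}, as in \cite{NS}. Furthermore, $u_{\bar\gamma}:=\pi_\phi(v_\gamma)$ for $\gamma\in\CI_K$ defines a unitary representation of $G$, and by \eqref{eq:KMS} we obtain a trace
\[\tau_\phi\in T(G),\qquad \tau_\phi(\bar\gamma):=\phi(v_\gamma).\]

States will be constructed by the following standard device.

\begin{lemma}\label{lem:GNS}
Let $f\colon\CI\to\C$ satisfy $f(0)=0$, $f(1)=1$ and $f(\gamma\delta)=N_\gamma^{-\beta}f(\delta\gamma)$ for $\gamma,\delta\neq0$. Suppose that $(f(\gamma_i^{-1}\gamma_j))_{i,j}$ is positive semidefinite for all $\gamma_1,\dots,\gamma_m\in\CI$. Then there is a KMS$_\beta$-state $\phi$ with $\phi(v_\gamma)=f(\gamma)$ for all $\gamma$.
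\end{lemma}
\begin{proof}
The form $\langle\delta,\gamma\rangle:=f(\gamma^{-1}\delta)$ on the semigroup algebra $\C\CI$ is positive, and the zero of $\CI$ is a null vector. Left multiplication by $\gamma$ is contractive, since $\|b\|^2-\|\gamma b\|^2=\|(1-\gamma^{-1}\gamma)b\|^2$. So $\CI$ is represented on the completion, and the images of the $\ell_s$ satisfy the relations of $C^*(S)$. The vector state of $1$ has the required values, and hence satisfies \eqref{eq:KMS}.
\end{proof}

\section{Main results on KMS-states}\label{sec:main}

We begin with arbitrary scales. Let $N$ have a gap and satisfy \eqref{eq:adm}. Lemma~\ref{lem:lfp} will show that if $\gamma\in\CI$ fixes some upper bound of $J\ssubset X$, then there is a least upper bound of $J$ among the fixed points of $\gamma$. We call it the \emph{least $\gamma$-fixed upper bound} of $J$.

\begin{definition}\label{def:defect}
For $\beta>0$, $\tau\in T(G)$, $\gamma\in\CI$ and $J\ssubset X$, put
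\[f_{\beta,\tau}(\gamma,J):=N_z^{-\beta}\,\tau(\gamma|_z),\]
where $z$ is the least $\gamma$-fixed upper bound of $J$. If $\gamma$ fixes no upper bound of $J$, put $f_{\beta,\tau}(\gamma,J):=0$. The same notation applies to elements of $G$. For $F\ssubset X$ define
\[\Delta_{\beta,F}\tau(g):=\sum_{J\subset F}(-1)^{|J|}f_{\beta,\tau}(g,J)\qquad(g\in G),\]
and let
\[T_\beta:=\{\tau\in T(G)\mid \Delta_{\beta,F}\tau\text{ is positive definite for all }F\ssubset X\}.\]
\end{definition}

\begin{thm}\label{thm:main}
Let $S$ be a right LCM monoid, $N$ a scale with a gap, and $\beta>0$. If \eqref{eq:adm} fails, there are no KMS$_\beta$-states on $C^*(S)$. If \eqref{eq:adm} holds, then $\phi\mapsto\tau_\phi$ is an affine homeomorphism from the KMS$_\beta$-states onto $T_\beta$. The state corresponding to $\tau\in T_\beta$ is given by
\[\phi(v_s^{\phantom{*}}v_t^*)=\begin{cases}N_z^{-\beta}\,\tau\bigl((\ell_s^{\phantom{1}}\ell_t^{-1})|_z\bigr)&\text{if $z$ is the least fixed point of $\ell_s^{\phantom{1}}\ell_t^{-1}$ in $X$;}\\ 0&\text{if $\ell_s^{\phantom{1}}\ell_t^{-1}$ has no fixed point in $X$.}\end{cases}\]
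\end{thm}

\begin{remark}
For trivial $G$ the inequalities are the numerical ones that characterise existence in \cite[Section~3]{NS}. For $S=\N^\times\ltimes\Z$ we have $X=\N^\times$, the group $G=\Z$ acts trivially, and $k|_n=nk$. Taking for $F$ a set of primes then gives the subconformality inequalities of \cite{LS}.
\end{remark}

Now let $N$ be a generalised scale. For a bounded class function $\tau$ on $G$ and $n\in N(S)$, put
\[P_n\tau(g):=\frac1n\sum_{x\in X_n,\ gx=x}\tau(g|_x).\]
These operators commute and preserve $T(G)$, see Lemma~\ref{lem:transfer}. For $I\ssubset\CP$, let $\langle I\rangle$ be the monoid generated by $I$, and put
\[D_{\beta,I}:=\prod_{p\in I}(1-p^{1-\beta}P_p),\qquad R_{\beta,I}:=\zeta_I(\beta)^{-1}\sum_{n\in\langle I\rangle}n^{1-\beta}P_n=\zeta_I(\beta)^{-1}D_{\beta,I}^{-1}.\]
Here $R_{\beta,I}$ is only defined for $\beta>1$, and $\zeta_I(\beta):=\prod_{p\in I}(1-p^{1-\beta})^{-1}$. The critical value $\beta_c$ is the abscissa of convergence of $\sum_{x\in X}N_x^{-\beta}$, which we take to be $1$ if $\CP$ is finite.

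The traces $P_n\tau$ and $R_{\beta,I}\tau$ are the restrictions to the core of the states $\psi_{\tau,n}$ and $\psi_{\beta,\tau,I}$ of \cite[Lemma~5.2]{BLRS}. The self-map $\chi_\beta$ of $T(G)$ studied there sends $\tau$ to a cluster point of the net $(R_{\beta,I}\tau)_I$. Let $T_{>\beta_0}$ be the set of traces fixed by $\chi_\beta$ for all $\beta>\beta_0$. By \cite[Theorem~3.6]{BLRS}, every $\tau\in T_{>\beta_0}$ extends to a KMS$_{\beta_0}$-state, and \cite[Question~5.7]{BLRS} asks when all KMS$_{\beta_0}$-states arise in this way.

\begin{thm}\label{thm:gs}
Let $S$ be a right LCM monoid with generalised scale $N$.
\begin{enumerate}[(1)]
\item For $\beta>0$, a trace $\tau$ lies in $T_\beta$ if and only if $D_{\beta,I}\tau$ is positive definite for all $I\ssubset\CP$. Thus $T_\beta=\emptyset$ for $\beta<1$, the set $T_1$ consists of the common fixed points of the $P_p$, and
\[T_\beta=\bigcap_{I\ssubset\CP}R_{\beta,I}(T(G))\quad\text{for }\beta>1.\]
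\item For $\beta\geq1$ we have $T_\beta=\bigcap_{\beta'>\beta}T_{\beta'}$. In particular, the KMS$_\beta$-states embed affinely into the KMS$_{\beta'}$-states whenever $\beta\leq\beta'$.
\item If $\chi_\beta(\tau)=\tau$ for a single $\beta>1$, then $\tau\in T_1$. Hence $T_{>\beta_0}=T_1$ for all $\beta_0\geq1$, and $T_{>\beta_0}$ parametrises the KMS$_{\beta_0}$-states if and only if $T_\beta$ is constant on $[1,\beta_0]$.
\end{enumerate}
\end{thm}

Since $T_1\neq\emptyset$ by \cite[Theorem~3.3(4)]{BLRS}, uniqueness of the KMS$_\beta$-state implies uniqueness on all of $[1,\beta]$, always with the same trace on the core. So the uniqueness condition in \cite[Theorem~3.3(5)]{BLRS} needs to be checked at the largest relevant $\beta$ only. Part (2) has no analogue for general scales, whose sets of admissible temperatures can be disconnected \cite{GLL}.

The fixed point description does extend to $\beta>1$ for a large class of monoids, once invariance is suitably weakened.

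\begin{definition}
We call $S$ \emph{finite-state} if for each $g\in G$ the restrictions $g|_x$ with $gx=x$ lie in finitely many conjugacy classes. For $\beta>1$, let $H_\beta$ be the set of \emph{$\beta$-summably invariant} traces, that is, of $\tau\in T(G)$ with
\[\sum_{p\in\CP}p^{1-\beta}\,|P_p\tau(g)-\tau(g)|<\infty\quad\text{for all }g\in G.\]
\end{definition}

The finite-state condition is a variant of finite propagation from \cite{ABLS}. It holds if $G$ is finite, and for the monoids of finite-state self-similar actions.

\begin{thm}\label{thm:fs}
Let $S$ be a finite-state right LCM monoid with generalised scale $N$, and let $\beta>1$. Then $R_\beta\tau:=\lim_IR_{\beta,I}\tau$ exists for every $\tau\in T(G)$, and $R_\beta$ restricts to an affine homeomorphism from $H_\beta$ onto $T_\beta$. In particular, $T_\beta=T_1$ if and only if every $\beta$-summably invariant trace is invariant.

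If $G$ is finite, then the number of extremal KMS$_\beta$-states equals the number of joint eigenvalues $(\lambda_p)_{p\in\CP}$ of $(P_p)_{p\in\CP}$ on the class functions, counted with algebraic multiplicity, that satisfy $\sum_pp^{1-\beta}(1-\re\lambda_p)<\infty$.
\end{thm}

\begin{thm}\label{thm:phases}
For a function $d\colon[1,2]\to\{1,2,\dots\}$, the following are equivalent:
\begin{enumerate}[(i)]
\item There is a right LCM monoid with a generalised scale and $\beta_c=2$ that has exactly $d(\beta)$ extremal KMS$_\beta$-states for every $\beta\in[1,2]$.
\item $d$ is nondecreasing.
\end{enumerate}
In this case the monoid can be chosen cancellative and with finite core.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:gs}, \ref{thm:fs} and~\ref{thm:phases}]
The first claim of Theorem~\ref{thm:main} was shown in Subsection~\ref{subsec:KMS}. By Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, the continuous affine map $\phi\mapsto\tau_\phi$ is a bijection onto $T_\beta$ with the stated inverse. It is a homeomorphism by compactness. Theorem~\ref{thm:gs} combines Propositions~\ref{prop:reduction} and~\ref{prop:inert}, and Theorem~\ref{thm:fs} is proved in Subsection~\ref{subsec:fs}. A simplex with $d$ extreme points has dimension $d-1$, so (i)$\Rightarrow$(ii) in Theorem~\ref{thm:phases} follows from Theorem~\ref{thm:gs}(2). The converse is Proposition~\ref{prop:realise}.
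\end{proof}

\begin{remark}
One should not expect a list of the extreme points of $T_\beta$ in general. Let $U$ be the direct product of the free monoids on two and on three letters, with letters of scale $2$ and $3$, respectively. On $S=U\times\Z$ put $(x,k)(y,l):=(xy,N_yk+l)$. Then $N$ is a generalised scale and $P_p\tau(k)=\tau(pk)$. So $T_1$ is the simplex of measures on the circle that are invariant under $\times2$ and $\times3$, whose determination is Furstenberg's problem.
\end{remark}

\section{Algebraic constraints and least fixed points}\label{sec:constraints}

In this section and the next, $N$ has a gap, \eqref{eq:adm} holds, and $\beta>0$ is fixed. For $J\ssubset X$ put $\varepsilon_J:=\prod_{y\in J}\ell_{r_y}^{\phantom{1}}\ell_{r_y}^{-1}$. The fixed points of $\gamma\varepsilon_J$ are the $\gamma$-fixed upper bounds of $J$, and at these points $\gamma\varepsilon_J$ and $\gamma$ have the same restrictions. Writing $f_{\beta,\tau}(\gamma):=f_{\beta,\tau}(\gamma,\emptyset)$, we thus have
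\begin{equation}\label{eq:J}
f_{\beta,\tau}(\gamma,J)=f_{\beta,\tau}(\gamma\varepsilon_J).
\end{equation}
To justify Definition~\ref{def:defect} it therefore suffices to treat $J=\emptyset$. Note that $\gamma$ can only have a fixed point if $N_\gamma=1$ and no power of $\gamma$ is $0$.

\begin{lemma}\label{lem:lfp}
Suppose that $N_\gamma=1$ and $\gamma^n\neq0$ for all $n\geq0$. Let $x_n$ be the least element of $\dom\gamma^n$. Then either $N_{x_n}\to\infty$ and $\gamma$ has no fixed point, or $x_n$ is the least fixed point of $\gamma$ for all large $n$.
\end{lemma}
\begin{proof}
The sequence $(x_n)$ is increasing, and every fixed point dominates every $x_n$. If the sequence is strictly increasing, then $N_{x_n}\geq\kappa^n$ by (X3), and we are in the first case. Otherwise $x_n=x_{n+1}$ for some $n$. Then $\gamma x_n\in\dom\gamma^n$, so $\gamma x_n\geq x_n$. Both elements have the same value under $N$, so they are equal by (X3). Thus $x_n$ is the least fixed point, and $x_m=x_n$ for $m\geq n$.
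\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\phi$ be a KMS$_\beta$-state and $\tau=\tau_\phi$. Then $\phi(v_\gamma)=f_{\beta,\tau}(\gamma)$ for all $\gamma\in\CI$, and $\tau\in T_\beta$.
\end{proposition}
\begin{proof}
If $\gamma=0$ or $N_\gamma\neq1$, both sides vanish; for the latter case take $\delta=1$ in \eqref{eq:KMS}. So let $N_\gamma=1$, and let $e_n$ be the initial projection of $v_{\gamma^n}$. Then $v_\gamma e_{n+1}=e_nv_\gamma$, and \eqref{eq:KMS} gives $\phi(v_\gamma e_{n+1})=\phi(v_\gamma e_n)$. Hence $\phi(v_\gamma)=\phi(v_\gamma e_n)$ for all $n$. This settles the case where some power of $\gamma$ is $0$. In the remaining case $e_n=v_{t_n}^{\phantom{*}}v_{t_n}^*$ with $[t_n]=x_n$ as in Lemma~\ref{lem:lfp}, and therefore
\[\phi(v_\gamma)=N_{x_n}^{-\beta}\,\phi(v_{t_n}^*v_\gamma^{\phantom{*}} v_{t_n}^{\phantom{*}})\quad\text{for all }n.\]
If $\gamma$ has no fixed point, the right-hand side tends to $0$. Otherwise, for large $n$ the element $\ell_{t_n}^{-1}\gamma\ell_{t_n}^{\phantom{1}}$ lies in $\CI_K$, and its image in $G$ is conjugate to $\gamma|_{x_n}$. The right-hand side is then $f_{\beta,\tau}(\gamma)$.

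For $F\ssubset X$, consider the $\sigma$-invariant projection $q_F:=\prod_{y\in F}(1-v_{r_y}^{\phantom{*}}v_{r_y}^*)$. By \eqref{eq:J} and the first part, every $\gamma\in\CI_K$ satisfies
\[\Delta_{\beta,F}\tau(\bar\gamma)=\phi(v_\gamma q_F)=\phi(q_Fv_\gamma q_F)=\bigl(u_{\bar\gamma}\pi_\phi(q_F)\xi_\phi\mid\pi_\phi(q_F)\xi_\phi\bigr).\]
So $\Delta_{\beta,F}\tau$ is positive definite.
\end{proof}

The algebraic part of the KMS-condition holds for every trace.

\begin{lemma}\label{lem:twisted}
For $\tau\in T(G)$ and nonzero $\gamma,\delta\in\CI$ we have $f_{\beta,\tau}(\gamma\delta)=N_\gamma^{-\beta}f_{\beta,\tau}(\delta\gamma)$.
\end{lemma}
\begin{proof}
The map $\delta$ is an order isomorphism from the fixed points of $\gamma\delta$ onto those of $\delta\gamma$, with inverse $\gamma$. If these sets are empty, both sides vanish. Otherwise let $z$ and $z'=\delta z$ be their least elements. Then $N_z=N_\gamma N_{z'}$. By \eqref{eq:cocycle}, the elements $(\gamma\delta)|_z=\gamma|_{z'}\,\delta|_z$ and $(\delta\gamma)|_{z'}=\delta|_z\,\gamma|_{z'}$ are conjugate.
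\end{proof}

\section{Parametrisation of KMS-states}\label{sec:param}

It remains to pass from positivity on $G$ to positivity on $\CI$. Fix $\tau\in T(G)$ and abbreviate $f:=f_{\beta,\tau}$. For $\eta\in\CI$, $x\in X$ and $F\ssubset X$ put
\[f(\eta;x,F):=\sum_{J\subset F}(-1)^{|J|}f(\eta,J\cup\{x\}).\]
This should be thought of as the contribution to $f(\eta)$ of the region that lies above $x$ and above no element of $F$. We call $\eta$ \emph{active} for $(x,F)$ if it fixes some $z\geq x$ that dominates no element of $F$. An inactive element stays inactive when $x$ or $F$ is increased.

\begin{lemma}\label{lem:cylinder}
Let $\eta\in\CI$, $x\in X$ and $F\ssubset X$.
\begin{enumerate}[(i)]
\item $|f(\eta;x,F)|\leq2^{|F|}N_x^{-\beta}$.
\item If $\eta$ is inactive for $(x,F)$, then $f(\eta;x,F)=0$.
\item If $y\geq x$, then $f(\eta;x,F)=f(\eta;y,F)+f(\eta;x,F\cup\{y\})$.
\item If $\eta x=x$, then $f(\eta;x,F)=N_x^{-\beta}\Delta_{\beta,F'}\tau(\eta|_x)$, where
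\[F':=\{y'\in X\mid r_x\cdot y'=x\vee y\text{ for some }y\in F\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $|\tau|\leq1$.

For (ii), we may assume that $\eta$ has a fixed point above $x$, as otherwise all terms vanish. The least such point dominates some $y\in F$, and hence so does every fixed point above $x$. The terms for $J$ and $J\cup\{y\}$, where $y\notin J$, thus cancel.

For (iii), suppose first that $y\notin F$. Split the sum defining $f(\eta;x,F\cup\{y\})$ according to whether $y\in J$. The two parts are $f(\eta;x,F)$ and $-f(\eta;y,F)$. If $y\in F$, then $f(\eta;y,F)=0$ by (ii), and the claim is trivial.

For (iv), we may delete from $F$ the elements that have no common upper bound with $x$, since all terms involving them vanish. If $x\vee y_1=x\vee y_2$ for distinct $y_1,y_2\in F$, then the terms with $y_2\in J$ cancel in pairs, and we may delete $y_2$. Neither operation changes $F'$. We now have a bijection $y\mapsto y'$ from $F$ onto $F'$. By (X2) and Lemma~\ref{lem:chain}, the map $z\mapsto r_x\cdot z$ takes the $\eta|_x$-fixed upper bounds of $J'$ onto the $\eta$-fixed upper bounds of $J\cup\{x\}$, and $f(\eta,J\cup\{x\})=N_x^{-\beta}f(\eta|_x,J')$. Summing over $J$ gives the claim.
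\end{proof}

\begin{proposition}\label{prop:sufficient}
For every $\tau\in T_\beta$ there is a KMS$_\beta$-state $\phi$ with $\tau_\phi=\tau$.
\end{proposition}
\begin{proof}
Fix $\gamma_1,\dots,\gamma_m\in\CI$. Put $\eta_{ij}:=\gamma_i^{-1}\gamma_j$ and
\[M(x,F):=\bigl(f(\eta_{ij};x,F)\bigr)_{i,j=1}^m.\]
We show that all these matrices are positive semidefinite. Since $M(o,\emptyset)=(f(\eta_{ij}))_{i,j}$, Lemmas~\ref{lem:GNS} and~\ref{lem:twisted} then give a KMS$_\beta$-state with $\phi(v_\gamma)=f(\gamma)$. The least fixed point of $\gamma\in\CI_K$ is $o$, so $\tau_\phi=\tau$.

Call $(x,F)$ \emph{terminal} if every $\eta_{ij}$ that is active for $(x,F)$ fixes $x$. We first claim that $M(x,F)\geq0$ in this case. The element $\eta_{ij}$ fixes $x$ if and only if $\gamma_ix$ and $\gamma_jx$ are defined and equal. All other entries vanish by Lemma~\ref{lem:cylinder}(ii). So $M(x,F)$ is the direct sum of a zero matrix and of blocks indexed by the sets $\{i\mid\gamma_ix=y\}$ for $y\in X$. Within such a block, \eqref{eq:cocycle} gives $\eta_{ij}|_x=g_i^{-1}g_j^{\phantom{1}}$ with $g_i:=\gamma_i|_x$. By Lemma~\ref{lem:cylinder}(iv) the block equals
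\[N_x^{-\beta}\bigl(\Delta_{\beta,F'}\tau(g_i^{-1}g_j^{\phantom{1}})\bigr)_{i,j},\]
and this is positive semidefinite because $\tau\in T_\beta$.

For general $(x,F)$ we use induction on the number $k$ of pairs $(i,j)$ for which $\eta_{ij}$ is active. If $k=0$, then $M(x,F)=0$. For $k>0$ we construct a chain $x=y_0<y_1<\cdots$ as follows. If $(y_n,F)$ is terminal, we stop. Otherwise some $\eta_{ij}$ is active for $(y_n,F)$ and does not fix $y_n$. Let $y_{n+1}$ be its least fixed point above $y_n$, so that $y_{n+1}>y_n$.

This $\eta_{ij}$ is active for $(x,F)$, but inactive for $(y_n,F\cup\{y_{n+1}\})$. The latter pair therefore has fewer than $k$ active entries. By Lemma~\ref{lem:cylinder}(iii) and the induction hypothesis,
\[M(y_n,F)-M(y_{n+1},F)=M(y_n,F\cup\{y_{n+1}\})\geq0.\]
Thus $M(x,F)-M(y_n,F)\geq0$ for every term of the chain. If the chain stops at $y_n$, then $M(y_n,F)\geq0$ by the first claim. If it does not stop, then $N_{y_n}\geq\kappa^n\to\infty$, and $M(y_n,F)\to0$ by Lemma~\ref{lem:cylinder}(i). In both cases $M(x,F)\geq0$.
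\end{proof}

\section{KMS-states in the critical interval}\label{sec:critical}

Throughout this section $N$ is a generalised scale, and bounded class functions on $G$ carry the supremum norm. By (X4), an element of $G$ that fixes $z\in X$ also fixes every $x\leq z$.

\subsection{Transfer operators}
For a bounded class function $\tau$ and $x\in X$, put $\tau_x(g):=\tau(g|_x)$ if $gx=x$, and $\tau_x(g):=0$ otherwise. Thus $P_n\tau=n^{-1}\sum_{x\in X_n}\tau_x$. By \eqref{eq:cocycle}, the map $g\mapsto g|_x$ is a homomorphism on the stabiliser of $x$. Extension by zero from a subgroup preserves positive definiteness, so $\tau_x$ is positive definite whenever $\tau$ is.

\begin{lemma}\label{lem:transfer}
Each $P_n$ is a contraction on the bounded class functions that restricts to a continuous self-map of $T(G)$. For $x\in X_m$ we have
\begin{equation}\label{eq:transfer}
n\,(P_n\tau)_x=\sum_{z\in X_{mn},\ z\geq x}\tau_z,
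\end{equation}
and $P_mP_n=P_{mn}$.
\end{lemma}
\begin{proof}
By \eqref{eq:cocycle} we have $\tau_{hx}(hgh^{-1})=\tau_x(g)$, so $P_n\tau$ is a class function. The first statement follows. If $gx\neq x$, both sides of \eqref{eq:transfer} vanish at $g$. If $gx=x$, they agree at $g$ by Lemma~\ref{lem:chain}. Summing \eqref{eq:transfer} over $x\in X_m$ and using (X4) gives $P_mP_n=P_{mn}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Parts (1) and (2) of Theorem~\ref{thm:gs} hold.
\end{proposition}
\begin{proof}
If $g$ fixes an upper bound of $J$, then it fixes $\vee J$. Hence
\begin{equation}\label{eq:defect gs}
\Delta_{\beta,F}\tau=\sum_{J\subset F,\ \vee J\text{ exists}}(-1)^{|J|}N_{\vee J}^{-\beta}\,\tau_{\vee J}.
\end{equation}
Take $F=\bigcup_{p\in I}X_p$ for $I\ssubset\CP$. By (X4), the map $J\mapsto\vee J$ is a bijection from the subsets of $F$ with an upper bound onto the union of the $X_m$, where $m$ runs over the products of distinct elements of $I$. Here $|J|$ is the number of factors of $m$. Therefore $\Delta_{\beta,F}\tau=D_{\beta,I}\tau$, and the condition in (1) is necessary. For $\beta<1$ it cannot hold, as $D_{\beta,\{p\}}\tau(1)=1-p^{1-\beta}<0$.

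Let $\beta>1$. Since $D_{\beta,I}\tau(1)=\zeta_I(\beta)^{-1}$, the function $D_{\beta,I}\tau$ is positive definite if and only if $\tau=R_{\beta,I}\rho$ for some $\rho\in T(G)$. Suppose this holds for all $I$. Given $F\ssubset X$, choose $I$ with $F\subset X_I:=\{z\mid N_z\in\langle I\rangle\}$, and write $\tau=R_{\beta,I}\rho$. For $x\in X_I$, equation \eqref{eq:transfer} yields the absolutely convergent expansion
\[N_x^{-\beta}\tau_x=\zeta_I(\beta)^{-1}\sum_{z\in X_I,\ z\geq x}N_z^{-\beta}\rho_z.\]
Inserting this into \eqref{eq:defect gs}, we find that $\Delta_{\beta,F}\tau$ is the sum of the functions $\zeta_I(\beta)^{-1}N_z^{-\beta}\rho_z$ over those $z\in X_I$ that dominate no element of $F$. It is therefore positive definite, and $\tau\in T_\beta$.

Let $\beta=1$. If $D_{1,\{p\}}\tau=\tau-P_p\tau$ is positive definite, then it is zero, because it vanishes at $1$. Conversely, if $P_p\tau=\tau$ for all $p$, then $\tau=R_{\beta',I}\tau$ for all $I$ and all $\beta'>1$. So $\tau\in T_{\beta'}$ for all $\beta'>1$. As $\Delta_{\beta',F}\tau$ is continuous in $\beta'$, we get $\tau\in T_1$. This proves (1).

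For (2), let $1\leq\beta<\beta'$ and put $t_p:=p^{\beta-\beta'}\in(0,1)$. Then
\[1-p^{1-\beta'}P_p=(1-t_p)+t_p(1-p^{1-\beta}P_p).\]
So $D_{\beta',I}$ is a convex combination of the operators $D_{\beta,I'}$ with $I'\subset I$, and $T_\beta\subset T_{\beta'}$ by (1). The inclusion $\bigcap_{\beta'>\beta}T_{\beta'}\subset T_\beta$ again follows from continuity in $\beta'$.
\end{proof}

For the rest of the section we fix $\beta>1$ and write $w_p:=p^{1-\beta}$ and $R_I:=R_{\beta,I}$. Thus $R_I=\prod_{p\in I}R_p$ with $R_p:=(1-w_p)(1-w_pP_p)^{-1}$. The next proof adapts a familiar smoothing argument for convex combinations of powers of a contraction, compare \cite{FW}.

\begin{proposition}\label{prop:inert}
A trace $\tau$ is a cluster point of $(R_I\tau)_I$ if and only if $\tau\in T_1$. Consequently, Theorem~\ref{thm:gs}(3) holds.
\end{proposition}
\begin{proof}
If $\tau\in T_1$, the net is constant. Conversely, let $\tau$ be a cluster point and fix $p\in\CP$. Let $C\subset T(G)$ be the closed convex hull of $\{P_n\tau\mid n\in N(S)\}$. The map $R_p$ is continuous on $T(G)$, so $R_p(C)$ is compact and convex. It is invariant under all $P_n$, and contains $R_I\tau$ whenever $p\in I$. Hence it contains $\tau$, and therefore $C\subset R_p(C)$. By iteration, $\tau\in R_p^m(C)$ for every $m$.

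Now $R_p^m=\sum_ka_{m,k}P_p^k$, where $(a_{m,k})_{k}$ is the $m$-fold convolution of a geometric distribution. This negative binomial distribution is unimodal, and its largest term tends to $0$ as $m\to\infty$. Thus
\[\|\tau-P_p\tau\|\leq\|(1-P_p)R_p^m\|\leq\sum_{k\in\Z}|a_{m,k}-a_{m,k-1}|=2\max_ka_{m,k}\longrightarrow0.\]
So $\tau\in T_1$. The last assertion of Theorem~\ref{thm:gs}(3) now follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:gs}(2).
\end{proof}

\subsection{Finite-state monoids}\label{subsec:fs}
We use the following inequality of Dmitriev and Dynkin \cite{DD}, see also \cite{KS}. If $\lambda$ is an eigenvalue of a nonnegative $d\times d$ matrix of spectral radius at most $1$, and $d\geq3$, then $\re\lambda+|\im\lambda|\tan(\pi/d)\leq1$. For $d\leq2$ the eigenvalues are real. So there are constants $c_d$ such that
\begin{equation}\label{eq:DD}
|1-\lambda|\leq c_d(1-\re\lambda)
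\end{equation}
for every eigenvalue $\lambda$ of a substochastic $d\times d$ matrix.

\begin{lemma}\label{lem:fd}
Let $(P_p)_{p\in\CP}$ be commuting substochastic matrices on $V=\C^d$ with the supremum norm. Let $V_0$ be the sum of the joint generalised eigenspaces $V_\lambda$ with $\sum_pw_p(1-\re\lambda_p)<\infty$, and let $V_1$ be the sum of the others.
\begin{enumerate}[(i)]
\item $V_0=\{\xi\in V\mid\sum_pw_p\|P_p\xi-\xi\|<\infty\}$.
\item For every $I_0\ssubset\CP$, the limit $R^{I_0}:=\lim_IR_{I\setminus I_0}$ exists and vanishes on $V_1$. As $I_0\nearrow\CP$, it converges to the projection $\Pi$ onto $V_0$ along $V_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_\lambda\subset V_0$, and write $P_p=\lambda_p+n_p$ on $V_\lambda$ with commuting nilpotent operators $n_p$. By \eqref{eq:DD}, $\sum_pw_p|1-\lambda_p|<\infty$. For finite $I$, the operator $\exp\bigl(\sum_{p\in I}w_p(P_p-1)\bigr)$ is a contraction. Hence the exponentials of $n_I:=\sum_{p\in I}w_pn_p$ are uniformly bounded. Since $n_I$ is nilpotent, it is a fixed polynomial in $\exp(n_I)$, namely the truncated logarithm. So the $n_I$ are uniformly bounded. In finite dimensions, a series whose finite subsums are bounded converges absolutely. We conclude that
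\begin{equation}\label{eq:abs}
\sum_pw_p\|(P_p-1)|_{V_0}\|<\infty.
\end{equation}
This gives one inclusion in (i). The right-hand side of (i) is an invariant subspace. If it were larger than $V_0$, it would meet $V_1$ nontrivially, and hence contain a joint eigenvector from $V_1$. This contradicts the definition of $V_1$.

For (ii), note that $R_p-1=w_p(1-w_pP_p)^{-1}(P_p-1)$ and $w_p\leq2^{1-\beta}<1$. By \eqref{eq:abs}, the product of the $R_p$ converges absolutely on $V_0$, and its tails tend to the identity there.

Now let $V_\lambda\subset V_1$. The eigenvalue of $R_p$ on $V_\lambda$ satisfies
\[\Bigl|\frac{1-w_p}{1-w_p\lambda_p}\Bigr|\leq\frac1{1+w_p(1-\re\lambda_p)}.\]
Given $\epsilon>0$, we can therefore find disjoint finite sets $I_1,\dots,I_d\subset\CP\setminus I_0$ such that each $R_{I_j}$ has eigenvalue of modulus less than $\epsilon$ on $V_\lambda$. The nilpotent parts of these $d$ contractions commute and have norm at most $2$, and their product is zero. Expanding the product of the $R_{I_j}$ gives $\|R_{I\setminus I_0}|_{V_\lambda}\|\leq(2+\epsilon)^d-2^d$ whenever $I\supset I_1\cup\dots\cup I_d$. Hence $R^{I_0}$ vanishes on $V_1$.
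\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fs}]
For $g\in G$, let $E$ be the finite set of conjugacy classes of the $g|_x$ with $gx=x$. It contains the class of $g$. By Lemma~\ref{lem:chain}, it is closed under taking restrictions at fixed points. So $(P_p\tau)|_E$ is obtained from $\tau|_E$ by a substochastic matrix, and these matrices commute.

We apply Lemma~\ref{lem:fd} to each such $E$. The pointwise limits
\[R^{I_0}\tau=\lim_IR_{I\setminus I_0}\tau,\qquad R_\beta\tau=R^\emptyset\tau,\qquad\Pi\tau=\lim_{I_0}R^{I_0}\tau\]
exist and define affine self-maps of $T(G)$. They are continuous, because their values at $g$ depend linearly on $\tau|_E$. The lemma also shows that $\Pi$ is idempotent, that $H_\beta=\Pi(T(G))$, and that
\[R_\beta\Pi=R_\beta,\qquad R_\beta=R_IR^I\quad\text{for all }I\ssubset\CP.\]
By the second identity and Theorem~\ref{thm:gs}(1), $R_\beta$ takes values in $T_\beta$.

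Let $\tau\in T_\beta$. Write $\tau=R_I\rho_I$ with $\rho_I\in T(G)$, and let $\rho$ be a cluster point of $(\rho_I)_I$. Since $R_I\to R_\beta$ in norm on each $\C^E$, we get $\tau=R_\beta\rho=R_\beta\Pi\rho\in R_\beta(H_\beta)$.

Next suppose that $R_\beta\rho=R_\beta\rho'$ with $\rho,\rho'\in H_\beta$. Each $R_I$ is invertible on the bounded class functions, so $R^I\rho=R^I\rho'$ for all $I$. In the limit, $\rho=\Pi\rho=\Pi\rho'=\rho'$. Thus $R_\beta\colon H_\beta\to T_\beta$ is a continuous affine bijection of compact sets. It is the identity on $T_1\subset H_\beta$, so $T_\beta=T_1$ if and only if $H_\beta=T_1$.

If $G$ is finite, apply Lemma~\ref{lem:fd} to the space of all class functions. This space is spanned by $T(G)$, so $H_\beta$ spans $V_0$. As $H_\beta$ lies in the hyperplane $\tau(1)=1$, the simplex of KMS$_\beta$-states has dimension $\dim V_0-1$, and hence $\dim V_0$ extreme points.
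\end{proof}

\section{Phase transitions inside the critical interval}\label{sec:phases}

Our examples are built from a finite group that permutes the letters of infinitely many alphabets. An element of the group remains visible at inverse temperature $\beta$ precisely when it acts nontrivially on sufficiently few of them.

\begin{proposition}\label{prop:realise}
Let $d\colon[1,2]\to\{1,2,\dots\}$ be nondecreasing. There is a cancellative right LCM monoid with finite core, a generalised scale and $\beta_c=2$ that has exactly $d(\beta)$ extremal KMS$_\beta$-states for every $\beta\in[1,2]$.
\end{proposition}
\begin{proof}
Put $k:=d(2)$ and $G:=(\Z/2^k\Z)\rtimes(\Z/2^k\Z)^*$. For $1\leq j\leq k$, let $M_j$ be the group of translations of order $2^{j-1}$. Two translations are conjugate if and only if they have the same order. So $M_j$ is normal and consists of exactly $j$ conjugacy classes of $G$.

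Let $\CP$ be the set of primes larger than $|G|$. We choose sets $Q_j\subset\CP$ such that $Q_j\neq\emptyset$ if and only if $d(1)\leq j$, and such that for $\beta\in(1,2]$
\begin{equation}\label{eq:Qj}
\sum_{p\in Q_j}p^{1-\beta}=\infty\iff d(\beta)\leq j.
\end{equation}
Take $Q_k:=\CP$. For $j<k$, consider the interval $B:=\{\beta\mid d(\beta)\leq j\}$. If $B=\emptyset$, take $Q_j=\emptyset$, and if $B=\{1\}$, take a single prime. Otherwise $B=[1,b]$ or $B=[1,b)$ with $1<b\leq2$, and we put $c=1$ or $c=2$, respectively. For all large $n$, the prime number theorem allows us to pick $\lfloor2^{n(b-1)}n^{-c}\rfloor$ primes from $(2^n,2^{n+1}]$. Let $Q_j$ consist of the chosen primes. The series in \eqref{eq:Qj} then behaves like $\sum_n2^{n(b-\beta)}n^{-c}$, which diverges exactly for $\beta\in B$.

For $p\in\CP$ put $j(p):=\min\{j\mid p\in Q_j\}$. Let $Y_p$ be a $G$-set with $p$ elements that consists of as many copies of $G/M_{j(p)}$ as possible, together with fixed points. Let $\theta_p(g)$ be the proportion of points of $Y_p$ fixed by $g$. Then $\theta_p(g)=1$ for $g\in M_{j(p)}$, and $\theta_p(g)<1/2$ otherwise. The group $G$ acts letterwise on the free monoids $Y_p^*$, and we put
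\[U:=\bigoplus_{p\in\CP}Y_p^*,\qquad S:=U\rtimes G,\qquad N_{(u,g)}:=\prod_pp^{|u_p|}.\]
The monoid $S$ is cancellative. It is right LCM with core $G$ and $X=U$, because $(u,g)S=uU\times G$. For $n\in N(S)$, the set $X_n$ consists of the $n$ tuples of words with the lengths prescribed by $n$, and these form an accurate foundation set. So $N$ is a generalised scale, and $\beta_c=2$.

With the representatives $r_u=(u,1)$ we have $g|_u=g$, so $P_p\tau=\theta_p\tau$. The joint eigenvalues are thus the sequences $(\theta_p(g))_p$, one for each conjugacy class. For $\beta\in(1,2]$, Theorem~\ref{thm:fs} shows that the number of extremal KMS$_\beta$-states is the number of conjugacy classes in
\[G_\beta:=\Bigl\{g\in G\Bigm|\sum_{p\,:\,g\notin M_{j(p)}}p^{1-\beta}<\infty\Bigr\}.\]
For $g\in M_i\setminus M_{i-1}$ the sum runs over $Q_1\cup\dots\cup Q_{i-1}$, so by \eqref{eq:Qj} it converges if and only if $i\leq d(\beta)$. For $g\notin M_k$ it runs over $\CP$ and diverges. Hence $G_\beta=M_{d(\beta)}$, which consists of $d(\beta)$ classes.

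Finally, by Theorem~\ref{thm:gs}(1), $T_1$ consists of the traces that vanish outside $\bigcap_pM_{j(p)}=M_{d(1)}$. These span the class functions supported on this normal subgroup. So $T_1$ has $d(1)$ extreme points.
\end{proof}

\begin{remark}
Take $d(1)=1$ and $d(\beta)=2$ for $\beta>1$. By \cite[Theorem~3.3]{BLRS} and its converse in \cite{NS}, the resulting monoid is core regular, but not $\beta$-summably core regular for any $\beta\in(1,2]$. Other choices of $d$ show that uniqueness can hold exactly on $[1,b]$ or exactly on $[1,b)$ within the critical interval, for any $b\in(1,2]$.
\end{remark}

\section{Permuted monomials}\label{sec:monomials}

We next solve the inequalities of Theorem~\ref{thm:main} for a family of monoids that have no generalised scale. Let a group $G$ act on a nonempty countable set $Y$, and let $y\mapsto N_y$ be a $G$-invariant function with $\inf_yN_y>1$. Put
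\[S:=\N^{(Y)}\rtimes G,\qquad N_{(x,g)}:=\prod_yN_y^{x_y}.\]
Then $S$ is right LCM, $N$ has a gap, $K=G$, $X=\N^{(Y)}$ and $g|_x=g$.

Fix $\beta>0$ and put $w_y:=N_y^{-\beta}$. For a cycle $c\subset Y$ of $g$, let $w_c$ be the common value of the $w_y$ on $c$. We read $t^{|c|}$ as $0$ if $c$ is infinite and $0<t<1$. Define
\[\theta_\beta(g):=\prod_c\frac{(1-w_c)^{|c|}}{1-w_c^{|c|}},\qquad G_\beta:=\Bigl\{g\in G\Bigm|\sum_{y\,:\,gy\neq y}w_y<\infty\Bigr\}.\]
The set $G_\beta$ is a normal subgroup. Fixed points contribute the factor $1$ to $\theta_\beta(g)$, and the factor of any other cycle lies between $(1-w_c)^{|c|}$ and $(1-w_c)^{|c|-1}$. So $\theta_\beta(g)>0$ if and only if $g\in G_\beta$.

\begin{proposition}
The map $\rho\mapsto\theta_\beta\rho$ is an affine homeomorphism from the traces on $G$ that vanish outside $G_\beta$ onto $T_\beta$.
\end{proposition}
\begin{proof}
Let $\tau\in T_\beta$, and regard $F\ssubset Y$ as a set of basis vectors of $X$. The least $g$-fixed upper bound of $J\subset F$ is the indicator function of the union of the cycles that meet $J$, provided these cycles are finite; otherwise there is none. Hence
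\[\Delta_{\beta,F}\tau(g)=\tau(g)\prod_{c\,:\,c\cap F\neq\emptyset}(1-w_c^{|c|}).\]
Dividing by the value at $1$, we see that $\tau/\theta^F$ is a normalised positive definite function, where
\[\theta^F(g):=\prod_{c\,:\,c\cap F\neq\emptyset}\frac{(1-w_c)^{|c\cap F|}}{1-w_c^{|c|}}.\]
As $F\nearrow Y$, the functions $\theta^F$ decrease to $\theta_\beta$. Therefore $|\tau|\leq\theta_\beta$, and $\tau/\theta^F$ converges to a trace $\rho$ that vanishes outside $G_\beta$ and satisfies $\tau=\theta_\beta\rho$.

Conversely, let $\rho$ be such a trace. Let $\omega\in\N^Y$ have independent coordinates with $\Prob(\omega_y\geq k)=w_y^k$. Then $\theta_\beta(g)=\Prob(g\omega=\omega)$. For $g\in G_\beta$, conditionally on $g\omega=\omega$, the values of $\omega$ on the cycles are independent and geometric with parameters $w_c^{|c|}$. So the conditional probability that $\omega$ dominates $J\ssubset X$ is $N_z^{-\beta}$, where $z$ is the least $g$-fixed upper bound of $J$. By inclusion--exclusion,
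\[\Delta_{\beta,F}(\theta_\beta\rho)(g)=\rho(g)\,\Prob\bigl(g\omega=\omega\text{ and $\omega$ dominates no element of }F\bigr)\]
for all $g\in G$ and $F\ssubset X$. The second factor is a positive mixture of indicator functions of subgroups, so the product is positive definite. Thus $\theta_\beta\rho\in T_\beta$. The map $\rho\mapsto\theta_\beta\rho$ is continuous and injective on a compact set, which completes the proof.
\end{proof}

\begin{example}
Let $G$ be the group of finitary permutations of $Y=\N$, and let $N_y$ be constant. The partition function diverges for every $\beta$, and $G_\beta=G$. So for each $\beta>0$ the extremal KMS$_\beta$-states are parametrised by the extremal characters of the infinite symmetric group, which were determined by Thoma \cite{Tho}.
\end{example}

\section{Scales without a gap}\label{sec:nogap}

We end by showing that without the gap, no classification by restriction to $C^*(\ker N)$ is possible.

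\begin{proposition}
There is a right LCM monoid with a scale whose kernel is trivial, and which has at least two KMS$_\beta$-states for every $\beta>0$.
\end{proposition}
\begin{proof}
For a strictly increasing map $h\colon\N\to\N$, put $c(h):=|\N\setminus h(\N)|$. Let $S$ consist of the sequences $s=(s_k)_{k\geq1}$ of such maps with $\sup_kc(s_k)<\infty$, under coordinatewise composition. We have $t\in sS$ if and only if $t_k(\N)\subset s_k(\N)$ for all $k$, so $S$ is right LCM. Since $c$ is additive,
\[N_s:=\exp\Bigl(\sum_k2^{-k}c(s_k)\Bigr)\]
is a scale, and its kernel is trivial.

We identify $\gamma=\ell_s^{\phantom{1}}\ell_t^{-1}$ with the sequence of partial bijections $\gamma_k=s_k^{\phantom{1}}t_k^{-1}$ of $\N$. Products of such elements are nonzero and are computed coordinatewise. Let $m_k(\gamma)\in\N\cup\{\infty\}$ be the number of points of $\N$ at which $\gamma_k$ is undefined or which it moves. Put
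\[f'(\gamma):=\exp\Bigl(-\beta\sum_k2^{-k}m_k(\gamma)\Bigr),\qquad f''(\gamma):=\begin{cases}f'(\gamma)&\text{if }\sup_km_k(\gamma)<\infty;\\0&\text{otherwise,}\end{cases}\]
and $f'(0)=f''(0)=0$. We check the hypotheses of Lemma~\ref{lem:GNS} for both functions.

For $\gamma=\ell_s^{\phantom{1}}\ell_t^{-1}$ and $\delta\neq0$, the map $\gamma_k$ takes the fixed points of $\delta_k\gamma_k$ bijectively onto those of $\gamma_k\delta_k$. Counting complements gives $m_k(\gamma\delta)=m_k(\delta\gamma)+c(s_k)-c(t_k)$. The last two terms are bounded in $k$, so both $f'$ and $f''$ satisfy $f(\gamma\delta)=N_\gamma^{-\beta}f(\delta\gamma)$.

Choose a random set of pairs $(k,n)$ by including each pair independently with probability $1-\exp(-\beta2^{-k})$. Then $f'(\gamma^{-1}\delta)$ is the probability that $\gamma_k(n)$ and $\delta_k(n)$ are defined and equal for all chosen pairs. For each outcome this is a symmetric and transitive relation between $\gamma$ and $\delta$, and the indicator of such a relation is a positive semidefinite kernel. So $f'$ has the required positivity. The condition $\sup_km_k(\gamma^{-1}\delta)<\infty$ is an equivalence relation on the nonzero elements of $\CI$, so $f''$ has it as well, by the Schur product theorem.

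Thus $f'$ and $f''$ define KMS$_\beta$-states. Let $s_k$ omit only the value $0$, and let $t_k$ omit only the value $k$. Then $\gamma=\ell_s^{\phantom{1}}\ell_t^{-1}$ has $m_k(\gamma)=k+1$, so $f'(\gamma)=e^{-3\beta}$ while $f''(\gamma)=0$.
\end{proof}

\end{document}
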